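\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\RO}{RO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nor}{\mathcal{N}}

\begin{document}
\title{Automorphism towers of full groups without finite orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

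\begin{abstract}
Let $G$ be a full group of homeomorphisms of Cantor space with no finite orbit. Under a mild condition on germs, which holds if $G$ is minimal or has a Hausdorff groupoid of germs, we classify the outer automorphisms of $\Aut(G)$ by certain nowhere dense closed invariant sets. We deduce that $\Aut(\Aut(G))=\Aut(G)$ for the topological full group of every action without finite orbits of a finitely generated virtually nilpotent group, and that this fails for an action of a free group. Without the condition on germs, every non-zero countable ordinal is the height of the automorphism tower of a countable, topologically transitive example. These results extend a theorem of Olukoya on full and flexible groups.
\end{abstract}

\section{Introduction}

Our main result describes the second step of the automorphism tower of a full group, with no transitivity assumption.

\begin{Theorem}\label{thm:main}
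Let $G$ be a tame full group of homeomorphisms of Cantor space with no finite orbit. Then the elements of $\Out(\Aut(G))$ correspond bijectively to the mirrors of $G$, the identity corresponding to the empty set. In particular, $\Aut(\Aut(G))=\Aut(G)$ if and only if $G$ has no non-empty mirror.
\end{Theorem}

The terms are defined in Section~\ref{sec:defs}. Briefly, a \emph{singular set} is a nowhere dense closed set which is invariant under the normaliser of $G$. Tameness is a condition on germs at points of singular sets; it holds for all minimal full groups and for the topological full groups of all Hausdorff effective \'etale groupoids. A singular set $F$ determines a \emph{dual} group, consisting of the homeomorphisms of the complement of $F$ which locally agree with $G$ and commute with $G$ near $F$. A \emph{mirror} is a singular set along which $G$ can be exchanged with its dual. So $\Out(\Aut(G))$ has at most as many elements as there are singular sets.

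\begin{corollary}\label{cor:main}
Let $G$ be a full group of homeomorphisms of Cantor space with no finite orbit. Each of the following conditions implies that $\Aut(\Aut(G))=\Aut(G)$.
\begin{enumerate}
\item No orbit of the normaliser of $G$ is nowhere dense.
\item $G$ is the topological full group of an action of a finitely generated virtually nilpotent group, for instance of an arbitrary aperiodic homeomorphism.
\item $G$ is countable, locally finite and tame, for instance the topological full group of an AF groupoid.
\end{enumerate}
\end{corollary}

The action in the second case need not be free or topologically transitive. The acting group does matter: Proposition~\ref{prop:free} gives an action of a free group for which $G$ is tame and $\Out(\Aut(G))$ has order two.

Following work of Brin and Guzm\'an \cite{BG} on generalised Thompson groups, Olukoya \cite{Olukoya} proved that $\Aut(\Aut(G))=\Aut(G)$ when $G$ is full and \emph{flexible}, that is, when $G$ can map any proper closed set with non-empty interior into any other. Flexible groups are minimal, and the conclusion for all minimal full groups follows from known results. Indeed, $\Aut(G)$ is then the automorphism group of Nekrashevych's simple alternating subgroup of $G$ (see \cite{Nek} and Garrido and Reid \cite{GR}), and Burnside showed that the automorphism group of a non-abelian simple group is complete \cite[\S13.5]{Robinson}. The first case of Corollary~\ref{cor:main} contains these results. In the absence of minimality the alternating subgroup is not simple, and an automorphism of $\Aut(G)$ need not be induced by a homeomorphism of Cantor space.

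One might have hoped that every full group without finite orbits has an automorphism tower of height at most one, or at least of bounded finite height. Our second theorem shows that there is not even a countable bound.

\begin{Theorem}\label{thm:tall}
Consider the countable, topologically transitive, full groups $G$ of homeomorphisms of Cantor space with no finite orbit. Every non-zero countable ordinal is the height of the automorphism tower of such a group, and every countable group is isomorphic to $\Out(\Aut(G))$ for such a group.
\end{Theorem}

For comparison, Bruce and Takeishi \cite{BT} have recently realised every countable group as $\Out(G)$ for a minimal full group $G$. By the discussion above, $\Out(\Aut(G))$ is trivial in their examples.

The idea behind Theorem~\ref{thm:main} is as follows. An automorphism of $\Aut(G)$ carries $G$ to a second normal subgroup $H$, which is a full group on a second copy of Cantor space. We use $G\cap H$ to show that the two spaces are compactifications of one locally compact space. Tameness forces $G$ and $H$ to commute at infinity, and a local form of a lemma of \cite{Olukoya} then identifies $H$ with the dual of $G$. For Theorem~\ref{thm:tall} we follow Thomas \cite{Thomas} in converting normaliser towers into automorphism towers. The task is to do this with a full group whose orbits are all infinite.

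Section~\ref{sec:tame} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and Section~\ref{sec:tall} contains the proof of Theorem~\ref{thm:tall}.

\section{Automorphism towers of tame full groups}\label{sec:tame}

After fixing definitions, we show how the space can be recovered from a large normal subgroup of a full group. We then prove the main theorem and apply it.

\subsection{Notation and definitions}\label{sec:defs}

Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. For a set $S$ of homeomorphisms, $\mov(S)$ is the open set of points moved by some element of $S$. The \emph{support} of $g$ is the closure of $\mov(g)$. Two maps agree \emph{near} a point if they agree on a neighbourhood of it. We write $\RO(X)$ for the complete Boolean algebra of regular open subsets of $X$. A group of homeomorphisms is identified with its restriction to any dense open invariant set.

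A homeomorphism \emph{locally agrees} with a group $G$ if near each point it agrees with some element of $G$. A group $G\le\Homeo(X)$ is \emph{full} if it contains all such homeomorphisms of $X$. The \emph{topological full group} of an action consists of all homeomorphisms which locally agree with the acting group.

For the rest of this section, \textbf{$X$ is Cantor space, $G\le \Homeo(X)$ is a full group with no finite orbit, and $A$ is the normaliser of $G$ in $\Homeo(X)$}.

\begin{Definition}
A \emph{singular set} is a nowhere dense closed $A$-invariant subset of $X$, possibly empty. We call $G$ \emph{tame} if for each point $x$ of a singular set there is an integer $m$ with the following property: in any family of elements $g\in G$ whose sets $\mov(g)$ are pairwise disjoint, at most $m$ members have $x$ in their support.
\end{Definition}

\begin{Remark}\label{rem:tame}
If $G$ is minimal, the condition is vacuous. If every element of $G$ has clopen support, which is to say that the groupoid of germs is Hausdorff, then it holds with $m=1$.
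\end{Remark}

\begin{Definition}
Let $F$ be a singular set. The \emph{dual} $G^F$ is the group of all $k\in\Homeo(X\setminus F)$ such that $k$ locally agrees with $G$ and, for each $g\in G$, the maps $gk$ and $kg$ agree outside a compact subset of $X\setminus F$. We call $F$ a \emph{mirror} if there are a singular set $F'$ and a homeomorphism $\psi\colon X\setminus F'\to X\setminus F$ with
\[
\psi^{-1}G\psi=G^F\qquad\text{and}\qquad \psi^{-1}G^{F'}\psi=G .
\]
\end{Definition}

Note that $A$ normalises $G^F$. Since $G^\emptyset=G$, the empty set is a mirror.

A \emph{stack} of height $n$ (a multisection in \cite{Nek}) consists of a non-empty clopen set $U$, its \emph{base}, and elements $g_1=1,g_2,\dots,g_n\in G$ such that the sets $Ug_i$ are pairwise disjoint. It defines a copy of $\Sym(n)$ in $G$, in which $\sigma$ sends $ug_i$ to $ug_{i\sigma}$ for $u\in U$ and fixes all other points. We speak accordingly of transpositions and $3$-cycles of $G$. For an open $G$-invariant set $\Omega$, let $D(\Omega)$ be the normal subgroup of $G$ generated by the $3$-cycles supported in $\Omega$. Stacks with small bases give the following two facts.

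\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Any permutation of a finite subset of an orbit is induced by an element of $G$ supported in any given neighbourhood of that subset. The groups $D(\Omega)$ and $G$ have the same orbits in $\Omega$.
\item\label{S2} The clopen sets $\mov(\sigma)\cap\mov(\tau)$, for $3$-cycles $\sigma,\tau\in D(\Omega)$, form a basis of $\Omega$. Hence a homeomorphism centralising $D(\Omega)$ fixes $\Omega$ pointwise. If $\Omega$ is dense, an automorphism of $\RO(X)$ centralising $D(\Omega)$ is trivial.
\end{enumerate}

\begin{lemma}\label{lem:cut}
Let $g\in G$, $x\in X$ and $z\in xG\setminus\{x,xg\}$. Every neighbourhood of $\{x,xg,z\}$ supports an element of $G$ which agrees with $g$ near $x$. If $x$ lies in an open invariant set $\Omega$, then some element of $D(\Omega)$ agrees with $g$ near $x$.
\end{lemma}
\begin{proof}
Write $z=xk$ with $k\in G$. Multiply a transposition which agrees with $k$ near $x$ by one which agrees with $k^{-1}g$ near $z$, both with small bases. For the second statement use $3$-cycles in place of transpositions.
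\end{proof}

The next lemma is a local form of \cite[Lemma 2.7]{Olukoya}. The one after it is the usual double commutator argument; compare \cite{Nek}.

\begin{lemma}\label{lem:local}
If $a\in A$ is the identity near some point of $xG$, then $a$ agrees with an element of $G$ near $x$.
\end{lemma}
\begin{proof}
If $a$ is the identity near $xg$, then $a=ga(g^a)^{-1}$ agrees with $g(g^a)^{-1}$ near $x$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\Omega$ be open and $G$-invariant. If $N\le\Homeo(X)$ is normalised by $D(\Omega)$ and $\Omega\subseteq\mov(N)$, then $D(\Omega)\le N$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a $3$-cycle of a stack $(U;g_1,g_2,g_3)$ in $\Omega$. Let $x\in U$, and take $n\in N$ moving $x$. As $xG$ is infinite, we can choose $g_4,\dots,g_7\in G$ so that the seven points $x_i=xg_i$ are distinct and $\{x_1,x_4,x_5\}n$ is disjoint from $\{x_1,x_6,x_7\}$. If $U'$ is any non-empty clopen subset of a small enough neighbourhood of $x$, then $(U';g_1,\dots,g_7)$ is a stack, and its $3$-cycles $\alpha=(1\,4\,5)$ and $\beta=(1\,6\,7)$ are such that $\alpha^n$ commutes with $\beta$. Therefore $[\beta,[n,\alpha]]=[\beta,\alpha]$ is a non-trivial element of $N\cap\Alt(7)$. By simplicity, $N$ contains this copy of $\Alt(7)$, and so contains the part of $\sigma$ with base $U'$. By compactness, $\sigma$ is a finite product of such parts.
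\end{proof}

\subsection{Recovering the space}

Reconstruction theorems for full groups are well known under minimality or non-wandering hypotheses \cite{Matui,Medynets,Nek,NO,Rubin}. We need a version for normal subgroups in which wandering sets are allowed. We derive it from two classical results. The first says that every isomorphism between the finitary alternating groups of two countably infinite sets is induced by a bijection of the sets \cite[Theorem 8.2A]{DM}. The second is the following.

\begin{Theorem}[{\cite[384D]{Fremlin}}]\label{thm:fremlin}
For $i=1,2$, let $M_i$ be a group of automorphisms of a complete Boolean algebra $B_i$, such that every non-zero element of $B_i$ supports an involution in $M_i$. Then every isomorphism $M_1\to M_2$ is induced by a unique isomorphism $B_1\to B_2$.
\end{Theorem}

When there are two actions, subscripts on $\mov$ and $D$ indicate which is meant.

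\begin{proposition}\label{prop:RO}
For $i=1,2$, let $G_i$ be a full group without finite orbits on a Cantor space $X_i$. Suppose that a group $N$ acts faithfully on each $X_i$ as a normal subgroup of $G_i$, and that $\Omega_i=\mov_i(N)$ is dense. Then there is a unique $N$-equivariant isomorphism $\RO(X_1)\to\RO(X_2)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:normal} gives $D_i(\Omega_i)\le N$, so uniqueness follows from \ref{S2}. If $K$ is normal in $N$, then $\mov_i(K)$ is $G_i$-invariant by \ref{S1}. Hence, by Lemma~\ref{lem:normal} and \ref{S2},
\begin{equation}\label{eq:normal}
D_i(\mov_i(K))\le K,\qquad C_N(K)=\{n\in N\mid n\text{ fixes }\mov_i(K)\text{ pointwise}\}.
\end{equation}
Call an open set \emph{thin} if it meets each orbit at most once. Let $W_i$ be the union of the thin subsets of $\Omega_i$, and put $V_i=X_i\setminus\overline{W_i}$. The group $L_i=D_i(W_i)$ is normal in $N$ and is generated by $3$-cycles with thin base. Every non-empty open subset of $V_i\cap\Omega_i$ contains a stack of height two and so, by iteration, stacks of every height.

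\smallskip\noindent\emph{Step 1: matching $V_1$ with $V_2$.}
Let $\sigma\in L_1$ be a $3$-cycle of $G_1$ with thin base. For $n\in N$, the element $[\sigma,n]$ acts on each $G_1$-orbit as a product of at most two ordinary $3$-cycles, so $[\sigma,n]^{30}=1$. If $\sigma$ moved a point of $V_2$, it would move some non-empty open $U\subseteq V_2\cap\Omega_2$ off itself. There is an element $n\in N$ of order $7$ supported in $U$, and $[\sigma,n]$ would have order $7$. Thus $\mov_2(L_1)\subseteq\overline{W_2}$, and \eqref{eq:normal} gives $C_N(L_2)\le C_N(L_1)$. By symmetry these centralisers are equal. Denote them by $M$.

The group $M$ is the pointwise stabiliser of $\overline{W_i}$ in $N$. It acts faithfully on $V_i$, and every non-empty open subset of $V_i$ supports a double transposition belonging to $M$. In particular, $V_1$ is empty if and only if $V_2$ is. Theorem~\ref{thm:fremlin} gives a unique $M$-equivariant isomorphism $\RO(V_1)\to\RO(V_2)$. Since $M$ is normal in $N$, uniqueness makes it $N$-equivariant.

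\smallskip\noindent\emph{Step 2: the group $L=L_1\cap L_2$.}
Put $W_i'=\mov_i(L)$. The normal subgroup $D_1(W_1\setminus\overline{W_1'})$ of $N$ lies in $L_1$ and meets $L$ trivially, so it meets $L_2$ trivially. It therefore lies in $M$ and fixes $W_1$ pointwise. Hence $W_1'$ is dense in $W_1$, and likewise $W_2'$ is dense in $W_2$.

We claim that $L=D_i(W_i')$. One inclusion is \eqref{eq:normal}. For the other, write $g\in L$ as a product of $3$-cycles $\sigma_1,\dots,\sigma_k\in L_i$ with thin bases. An element of $G_i$ which fixes a point of $W_i$ is the identity near that point, and the support of $g$ lies in $W_i$. So $\mov_i(g)$ is clopen. The orbits of $\langle\sigma_1,\dots,\sigma_k\rangle$ have at most $3k$ points, so the saturation $E$ of $\mov_i(g)$ under this group is a finite union of translates. Thus $E$ is a clopen subset of $W_i'$, and $g$ is the product of the restrictions of the $\sigma_j$ to $E$. This proves the claim.

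\smallskip\noindent\emph{Step 3: matching $W_1'$ with $W_2'$.}
Each orbit $O\subseteq W_i'$ is discrete, hence countably infinite, and $L$ induces the finitary alternating group $\Alt(O)$ on it. Let $O\subseteq W_1'$, and let $K$ be the kernel of $L\to\Alt(O)$. Then $K$ is normal in $N$ and $K\ne L$, so $\mov_2(K)\neq W_2'$ by \eqref{eq:normal} and Step 2. Thus $K$ acts trivially on some orbit $O'\subseteq W_2'$. The resulting surjection $\Alt(O)\to\Alt(O')$ is an isomorphism by simplicity, so it is induced by a bijection $O\to O'$.

Consequently each point of $W_1'$ has the same stabiliser in $L$ as some point of $W_2'$, and conversely by symmetry. By \ref{S2}, the sets $\mov_i(g)$ with $g\in L$ form a subbasis of $W_i'$. Equality of stabilisers therefore defines an $N$-equivariant homeomorphism $W_1'\to W_2'$. Finally, $V_i\sqcup W_i'$ is open and dense in $X_i$, so $\RO(X_i)=\RO(V_i)\times\RO(W_i')$.
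\end{proof}

Once $\RO(X_1)$ and $\RO(X_2)$ are identified, let $Y$ be the compact space of ultrafilters of this algebra, and let $\pi_i\colon Y\to X_i$ send an ultrafilter to its limit. Each $\pi_i$ is a continuous closed surjection. Homeomorphisms of $X_i$ lift canonically to $Y$. If two of them agree on an open set $U$, their lifts agree on $\pi_i^{-1}(U)$.

\begin{lemma}\label{lem:fibre}
Let $H$ be a full group without finite orbits on $X_2$. Suppose that $H$ also acts on $X_1$ by homeomorphisms, and that $\RO(X_1)$ and $\RO(X_2)$ are identified $H$-equivariantly. If $x\in\mov_1(H)$, then $\pi_2$ is constant on $\pi_1^{-1}(x)$.
\end{lemma}
\begin{proof}
Suppose that $\xi,\eta\in\pi_1^{-1}(x)$ have distinct images $y,z\in X_2$, and let $h\in H$. If $yh\ne z$, then Lemma~\ref{lem:cut} gives $h'\in H$ which agrees with $h$ near $y$ and is the identity near $z$. Then $\xi h'=\xi h$ and $\eta h'=\eta$, so $xh=xh'=x$. If $yh=z$, choose $k\in H$ fixing $y$ and moving $z$. The previous case applies to both $k$ and $hk$, so again $xh=x$. Thus $H$ fixes $x$.
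\end{proof}

\begin{corollary}\label{cor:spatial}
Conjugation identifies $A$ with $\Aut(G)$. If $F$ is a singular set, then the normaliser of $G$ in $\Homeo(X\setminus F)$ is $A$. Moreover $G^F\le A$, and the set of points of $X$ fixed by $G^F$ is exactly $F$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:RO}, with $N=G$, to the given action and its twist by an automorphism of $G$. By Lemma~\ref{lem:fibre}, used in both directions, $\pi_1$ and $\pi_2$ have the same fibres. So the automorphism is induced by a homeomorphism of $X$. By \ref{S2}, $G$ has trivial centraliser in $\Homeo(X)$ and in $\Homeo(X\setminus F)$. The first two statements follow.

Let $k\in G^F$ and $g\in G$. The commutator $[g,k]$ has compact support in $X\setminus F$ and locally agrees with $G$, so it lies in $G$ by fullness. Hence $G^F\le A$, and $k$ commutes with $G$ on $F$. If $k$ moved $x\in F$, an element of $G$ fixing $x$ and moving $xk$ would contradict this. On the other hand, $G^F$ contains $D(X\setminus F)$, which moves every point outside $F$.
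\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Assume that $G$ is tame, and fix $\phi\in\Aut(A)$. Put $H=G\phi$. Let $X_1$ be $X$ with the given action of $A$, and let $X_2$ be $X$ with $a\in A$ acting as $a\phi^{-1}$. Then $H$ is a tame full group without finite orbits on $X_2$, with normaliser $A$. So the pairs $(G,X_1)$ and $(H,X_2)$ play symmetric roles. Put
\[
N=G\cap H,\qquad \Omega_1=\mov_1(H),\qquad \Omega_2=\mov_2(G),\qquad F_i=X_i\setminus\Omega_i .
\]
The sets $\Omega_i$ are $A$-invariant. The group $D_1(X_1\setminus\overline{\Omega_1})$ centralises $H$ and so is trivial. Hence $\Omega_1$ is dense, as is $\Omega_2$, and $F_1,F_2$ are singular sets. Lemma~\ref{lem:normal} gives $D_i(\Omega_i)\le N$, so $\mov_i(N)=\Omega_i$. Proposition~\ref{prop:RO} now identifies $\RO(X_1)$ with $\RO(X_2)$. The identification is $A$-equivariant, because it is unique and $N$ is normal in $A$. Let $Y,\pi_1,\pi_2$ be as above.

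Tameness enters only through the next lemma.

\begin{lemma}\label{lem:tame}
Let $\xi\in\pi_1^{-1}(F_1)$, and let $S$ be a finite subset of the $H$-orbit of $\pi_2(\xi)$. Then $S$ has a neighbourhood $U$ in $X_2$ such that every element of $N$ supported in $U$ is the identity near $\xi$.
\end{lemma}
\begin{proof}
Let $m$ be the tameness bound at $x=\pi_1(\xi)$. By \ref{S1} there are $u_0,\dots,u_m\in H$ and a clopen set $U\supseteq S$ such that the sets $Uu_j$ are pairwise disjoint. If $k\in N$ is supported in $U$, then the elements $k^{u_j}\in G$ move pairwise disjoint subsets of $Y$, and hence of $X_1$. So some $k^{u_j}$ is the identity near $x$. Since $H$ fixes $x$, the point $\xi u_j$ lies over $x$. Thus $k^{u_j}$ is the identity near $\xi u_j$, and $k$ is the identity near $\xi$.
\end{proof}

\begin{lemma}\label{lem:common}
We have $\pi_1^{-1}(F_1)=\pi_2^{-1}(F_2)$, and the rule $\pi_2(\xi)\mapsto\pi_1(\xi)$ defines an $A$-equivariant homeomorphism $\psi\colon\Omega_2\to\Omega_1$.
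\end{lemma}
\begin{proof}
Suppose that $\pi_1(\xi)\in F_1$ and $y=\pi_2(\xi)\in\Omega_2$. Let $S$ consist of $y$ and two other points of $yH$. Every neighbourhood of $S$ supports a $3$-cycle in $D_2(\Omega_2)\le N$ which moves $y$, and hence $\xi$. This contradicts Lemma~\ref{lem:tame}, and the first statement follows by symmetry. By Lemma~\ref{lem:fibre}, the quotient maps $\pi_1$ and $\pi_2$ have the same fibres on the open set $\pi_1^{-1}(\Omega_1)=\pi_2^{-1}(\Omega_2)$. This gives the second.
\end{proof}

We use $\psi$ to regard $X_1$ and $X_2$ as two compactifications of a single space $\Omega$. By Lemma~\ref{lem:cut}, every element of $G$ or $H$ locally agrees with $N$ on $\Omega$.

\begin{proposition}\label{prop:dual}
On $\Omega$, the group $H$ is the dual of $G$ along $F_1$, and $G$ is the dual of $H$ along $F_2$.
\end{proposition}
\begin{proof}
By symmetry it suffices to prove that $H=G^{F_1}$.

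Let $g\in G$, $h\in H$ and $\xi\in\pi_1^{-1}(F_1)$, and put $y=\pi_2(\xi)\in F_2$. Choose $z\in yH\setminus\{y,yh\}$, and let $U$ be given by Lemma~\ref{lem:tame} for $S=\{y,yh,z\}$. Since $g$ fixes $F_2$ pointwise, $U\cap Ug$ is a neighbourhood of $S$. By Lemma~\ref{lem:cut} it supports some $h'\in H$ which agrees with $h$ near $y$. The element $gh'g^{-1}h'^{-1}$ lies in $N$ and is supported in $U$, so $gh'=h'g$ near $\xi$. Both $\xi$ and $\xi g$ lie over $y$, so $gh=hg$ near $\xi$. Thus $gh=hg$ on an open set containing $\pi_1^{-1}(F_1)$, whose complement projects to a compact subset of $\Omega$. This proves $H\le G^{F_1}$.

Conversely, let $k\in G^{F_1}$. By Corollary~\ref{cor:spatial}, $k$ lies in $A$ and so acts on $X_2$. As $H$ is full, it suffices to show that $k$ agrees with an element of $H$ near each $y\in X_2$. Multiplying $k$ by an element of $H$, we may assume that $yk\ne y$. Choose a clopen neighbourhood $V$ of $y$ such that $V\cap Vk=\emptyset$ and $V\cup Vk$ misses a point of $yH$. Let $t\in\Homeo(X_2)$ equal $k$ on $V$, $k^{-1}$ on $Vk$, and the identity elsewhere.

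Any $g\in G$ fixes $F_2$ pointwise. So, outside a compact subset of $\Omega$, it preserves each of the three clopen pieces used to define $t$ and commutes with $k^{\pm1}$. Hence $t\in G^{F_1}\le A$. By Lemma~\ref{lem:local}, applied to $H$ on $X_2$, the map $t$ agrees with an element of $H$ near $y$. Therefore so does $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\phi\in\Aut(A)$, let $F(\phi)\subseteq X$ be the fixed set of $G\phi$, called $F_1$ above. It depends only on the outer class of $\phi$, and it is empty if $\phi$ is inner. Let $F'$ be $F_2$ regarded as a subset of $X$. The groups $H$ and $G$ act on $\Omega_2=X\setminus F'$ as $G$ and $G^{F'}$, and on $\Omega_1$ as $G^{F(\phi)}$ and $G$, by Proposition~\ref{prop:dual}. As $\psi$ is equivariant, $F(\phi)$ is a mirror.

Suppose that $F(\phi)=F(\phi')$. Then $G\phi=G^{F(\phi)}=G\phi'$, so $\theta=\phi'\phi^{-1}$ preserves $G$. We conclude with Burnside's argument. Since $A=\Aut(G)$, after composing $\theta$ with an inner automorphism we may assume that it fixes $G$ pointwise. Then $g^a=(g^a)\theta=g^{a\theta}$ for all $g\in G$ and $a\in A$, so $a\theta=a$. Hence $\phi$ and $\phi'$ have the same outer class.

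Finally, let $F$ be a mirror, with $F'$ and $\psi$ as in the definition. As $A$ normalises $G^{F'}$ and $G^F$, both $\psi^{-1}A\psi$ and $\psi A\psi^{-1}$ normalise $G$. By Corollary~\ref{cor:spatial} both lie in $A$, so conjugation by $\psi$ is an automorphism $\phi$ of $A$. We have $G\phi=G^F$, and the same corollary gives $F(\phi)=F$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In the first case the only singular set is the empty one, and Theorem~\ref{thm:main} applies at once.

\smallskip\noindent\emph{Virtually nilpotent groups.}
Let $\Gamma$ be the acting group. We first check that $G$ is tame. Suppose that $m\ge2$ elements move pairwise disjoint sets and all have $x$ in their supports. Then they fix $x$, and their germs at $x$ generate a direct product of $m$ non-trivial cyclic groups. The group of germs at $x$ is a quotient of the stabiliser $\Gamma_x$, so it is virtually polycyclic. It therefore has finite Hirsch length and finite subgroups of bounded order, and this bounds $m$.

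Fix a finite symmetric generating set $\Sigma$ of $\Gamma$, and let $d$ be the resulting graph metric on each orbit. The balls in $\Gamma$ have size comparable to a fixed power of the radius \cite{Bass}. Comparing volumes, we find $n\ge2$ such that for no $r\geq1$ does a ball of radius $2r$ in $\Gamma$ contain $n$ points at mutual distances greater than $r$. The same holds in every orbit, by lifting the points to $\Gamma$.

Suppose that there is a non-empty mirror, and use the notation of Section~\ref{sec:proof} for a corresponding automorphism. Choose $y\in F_2$ and a stack $(V;h_1,\dots,h_n)$ of $H$ in $X_2$ with $y\in V$. Since $H=G^{F_1}$ and $\Gamma$ fixes $F_2$ pointwise, there is a compact set $K\subseteq\Omega$ such that
\begin{equation}\label{eq:K}
ws\in V\quad\text{and}\quad wsh_j=wh_js\qquad\text{for all } w\in (V\cap\Omega)\setminus K,\ s\in\Sigma,\ j\le n .
\end{equation}
On $\Omega$ each $h_j$ locally agrees with $\Gamma$, so there is $R\geq1$ with $d(w,wh_j)\le R$ for all $w\in K$ and all $j$. The points within distance $R$ of $K$ form a compact subset of $\Omega$, so we can choose $w\in V\cap\Omega$ with $r=d(w,K)>R$. Here $r$ is finite, because a path from $w$ to $wh_2\notin V$ must meet $K$ by \eqref{eq:K}.

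By induction on word length, \eqref{eq:K} gives $w\gamma\in V$ and $wh_j\gamma=w\gamma h_j\in Vh_j$ whenever $|\gamma|\le r$. So the $n$ points $wh_j$ are at mutual distances greater than $r$. Now choose $\gamma$ of length $r$ with $w\gamma\in K$. Then
\[
d(w\gamma,wh_j)\le d(w\gamma,w\gamma h_j)+d(wh_j\gamma,wh_j)\le R+r\le 2r
\]
for every $j$, contrary to the choice of $n$.

\smallskip\noindent\emph{Locally finite groups.}
Again suppose that there is a non-empty mirror, and take $y\in F_2$ and a transposition $t$ of $H$ whose base $V$ contains $y$. Write $G$ as an increasing union of finite groups $G_n$. As $G_n$ fixes $y$, that point has arbitrarily small $G_n$-invariant clopen neighbourhoods. We can therefore choose pairwise disjoint non-empty compact open sets $C_n\subseteq V\cap\Omega$ which converge to $y$ in $X_2$, with $C_n$ invariant under $G_n$. Let $C$ be the union of the $C_n$ with $n$ even, and let $t'\in\Homeo(\Omega)$ equal $t$ on $C\cup Ct$ and the identity elsewhere. Outside a compact set, a given element of $G$ commutes with $t$ and preserves membership of $C$ and of $Ct$. So $t'\in G^{F_1}=H$. But $t'$ has no continuous extension to $y$, a contradiction.
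\end{proof}

Non-empty mirrors do exist. The following one comes from reversing words; compare the arrow-reversing automorphism in \cite{OlukoyaIII}. Let $\Gamma$ be free of rank two, and let $\partial\Gamma$ be its boundary, realised as the set of left-infinite reduced words. Let $C$ be Cantor space. Then $\Gamma$ acts without finite orbits on the Cantor space $X=(\Gamma\cup\partial\Gamma)\times C$, by right multiplication on the first factor.

\begin{proposition}\label{prop:free}
The topological full group $G$ of this action is tame and has exactly two singular sets. Both are mirrors, so $\Out(\Aut(G))$ has order two.
\end{proposition}
\begin{proof}
The action is free on the dense set $\Omega=\Gamma\times C$, so supports are clopen and $G$ is tame. The set $\Omega$ is the union of the thin open sets, so $F=\partial\Gamma\times C$ is singular. The subgroup $\Gamma\times\Homeo(C)$ of $A$ is transitive on $\Omega$ and minimal on $F$. Hence $F$ is the only non-empty singular set.

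On $\Omega$, the group $G$ consists of the homeomorphisms $(\gamma,c)\mapsto(\gamma\rho(\gamma,c),c)$, where $\rho\colon\Omega\to\Gamma$ is locally constant and, for some $n$, depends only on $c$ and the last $n$ letters of $\gamma$ once $|\gamma|\ge n$. (Such a map extends to a local homeomorphism of $X$, which is bijective because it is bijective on the dense open set $\Omega$.) Let $\psi$ be the involution $(\gamma,c)\mapsto(\gamma^{-1},c)$. Then $H=\psi G\psi$ consists of the homeomorphisms $(\gamma,c)\mapsto(\lambda(\gamma,c)\gamma,c)$, where $\lambda$ satisfies the same condition with the first $n$ letters.

An element of $G$ and an element of $H$ commute on all sufficiently long words, so $H\le G^F$. Conversely, any $k\in G^F$ has the form $(\gamma,c)\mapsto(\lambda(\gamma,c)\gamma,c)$ with $\lambda$ locally constant. Since $k$ commutes outside a compact set with each generator or inverse generator $s$, we have $\lambda(\gamma s,c)=\lambda(\gamma,c)$ for all $c$ and all sufficiently long $\gamma$. So $k\in H$. Thus $\psi$ exchanges $G$ and $G^F$, and $F$ is a mirror.
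\end{proof}

The groups in the next section are not tame in general, and we leave the following question open.

\begin{enumerate}[label={\bf Q.\arabic*}]
\item Which ordinals are heights of automorphism towers of tame full groups without finite orbits?
\end{enumerate}

\section{Automorphism towers of every countable height}\label{sec:tall}

The automorphism tower of a centreless group is obtained by iterating $\Aut$ and taking unions at limit ordinals. Its \emph{height} is the first ordinal at which it stops growing. The \emph{normaliser tower} $(Q_\beta)$ of a subgroup $Q=Q_0$ of a group $L$, and its height, are defined in the same way with $Q_{\beta+1}=N_L(Q_\beta)$. We use two known results.

\begin{Theorem}[{Thomas; see \cite[Lemmas 2.2 and 2.3]{JST}}]\label{thm:thomas}
Every countable ordinal is the height of the normaliser tower of some subgroup of some countable group.
\end{Theorem}

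The cited lemmas cover heights at least two, and heights zero and one are trivial.

\begin{Theorem}[Rubin \cite{Rubin}]\label{thm:rubin}
Let $\Omega$ be a locally compact Hausdorff space without isolated points, and let $J\le\Homeo(\Omega)$. Suppose that, for each open set $U$ and each $x\in U$, the orbit of $x$ under the elements of $J$ fixing $\Omega\setminus U$ pointwise is somewhere dense. Then conjugation is an isomorphism from the normaliser of $J$ in $\Homeo(\Omega)$ onto $\Aut(J)$.
\end{Theorem}

Fix countable groups $Q\le L$. Replacing them by $Q\times\Z\le L\times\Z$ changes neither the height of the normaliser tower nor $N_L(Q)/Q$, so we assume that $Q$ is infinite. We shall build a full group whose automorphism tower copies $(Q_\beta)$ after one extra step.

\subsection{A space built from a graph}

We start with a graph coding in the manner of Frucht \cite{Frucht}. Form a labelled directed graph on $L\sqcup Q\backslash L$, with an arc labelled $s$ from $l$ to $sl$ for each $s\ne1$, and an arc with one further label from $l$ to $Ql$. Its automorphisms are the right multiplications by elements of $L$. Number the labels by positive integers. Replace each arc from $u$ to $v$ with label $j$ by a path $u,p,q,v$, and attach pendant paths of lengths $2j-1$ and $2j$ at $p$ and $q$. In the resulting countable graph $\Delta$ the old vertices are those of infinite degree. Hence $\Aut(\Delta)=L$, and $Q$ is the stabiliser of a vertex $v_0$.

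Let $\mathcal E$ consist of the singletons of vertices and the edges of $\Delta$, viewed as sets of vertices. For each vertex $v$, let $T_v$ be the one-point compactification of the discrete set $\{(v,e,n)\mid v\in e\in\mathcal E,\ n\in\N\}$, and call the added point $v$. Let $T$ be the one-point compactification of $\bigsqcup_vT_v$, with added point $*$. With $C$ denoting Cantor space, put
\[
P=C\times C\times T,\qquad P_v=C\times C\times\{v\},\qquad O_e=C\times C\times\{(v,e,n)\mid v\in e,\ n\in\N\}.
\]
Then $P$ is a Cantor space, on which $L$ acts through $T$. We call the open sets $O_e$ \emph{cells}. The boundary of $O_e$ is $\bigcup_{v\in e}P_v$. The sets $C\times\{c\}\times\{v\}$, for $c\in C$ and a vertex $v$, are called \emph{leaves}.

Let $M$ be the group of homeomorphisms of $P$ which preserve each cell and permute the leaves. Let $K$ be the normal subgroup of $M$ consisting of the elements which preserve every leaf outside $P_{v_0}$. The group $L$ normalises $M$ and meets it trivially. A homeomorphism permuting the cells preserves inclusions between their boundaries, and so induces an automorphism of $\Delta$. Hence $ML$ is the group of all homeomorphisms which permute the cells and permute the leaves.

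Fix an aperiodic homeomorphism $\tau$ of $C$. Let $g_1\in K$ apply $\tau$ to the first coordinate. Let $g_2\in K$ apply $\tau$ to the second coordinate over $T_{v_0}$, and be the identity elsewhere. We write $\Nor(J)$ for the normaliser of $J$ in $\Homeo(P)$.

\begin{lemma}\label{lem:P}
We have $\Nor(K)=MQ$, and $\Nor(MR)=MN_L(R)$ for every $R\le L$.
\end{lemma}
\begin{proof}
We first show that $\Nor(J)\le ML$ whenever $K\le J\le ML$. For $x\in P$, let $[x]$ be the set of $y$ such that every neighbourhood of $\{x,y\}$ supports an element of $J$ taking $x$ to $y$. Then $[xf]=[x]f$ for $f\in\Nor(J)$.

Suppose that $x$ lies in a cell or leaf $B$. We claim that $[x]=B$. An element of $ML$ taking $x$ to a point $y\notin B$ moves every point of the infinite set $B$, so it is not supported in a small neighbourhood of $\{x,y\}$. Conversely, two points of a cell are exchanged by an element of $K$ which swaps small clopen neighbourhoods of them inside the cell. For two points $(a,c,v)$ and $(b,c,v)$ of a leaf, take a homeomorphism of $C$ which swaps small neighbourhoods of $a$ and $b$, sending $a$ to $b$, and apply it to the first coordinate over a small clopen neighbourhood of $(c,v)$ in $C\times T$. This is again an element of $K$, and the claim follows.

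For the remaining points $x$, the set $[x]$ lies in the nowhere dense set $C\times C\times\{*\}$. Thus the cells are exactly the sets $[x]$ which are open, and $\Nor(J)$ permutes them. It then preserves the union $\bigcup_vP_v$ of their boundaries, and so it permutes the leaves. Hence $\Nor(J)\le ML$.

The formula for $\Nor(MR)$ follows at once. Clearly $MQ$ normalises $K$. Conversely, $K$ moves the leaves in $P_{v_0}$, by means of $g_2$, and no other leaves. So $\Nor(K)$ preserves $P_{v_0}$ and lies in $MQ$.
\end{proof}

\subsection{The full group and its tower}

Let $Z=P\times(\Z\cup\{\infty\})$, where the second factor is the one-point compactification of $\Z$. Put $\Omega=P\times\Z$, and identify $P$ with $P\times\{\infty\}$. For $J\le\Homeo(P)$, let $\widetilde J$ be the group of homeomorphisms of $Z$ which preserve $P$ and restrict to an element of $J$. We regard $J$ as a subgroup of $\widetilde J$ through its action on the first factor, and $\widetilde J$ as a subgroup of $\Homeo(\Omega)$. In particular, $\widetilde 1$ is the pointwise stabiliser of $P$.

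\begin{lemma}\label{lem:Z}
The normaliser of $\widetilde J$ in $\Homeo(\Omega)$ is $\widetilde{\Nor(J)}$.
\end{lemma}
\begin{proof}
Let $B$ be an infinite closed discrete subset of $\Omega$. We claim that $B$ has just one accumulation point in $Z$ if and only if every permutation of $B$ extends to an element of $\widetilde J$. If there are two accumulation points, some permutation takes a convergent sequence to a divergent one. If there is only one, choose pairwise disjoint compact open neighbourhoods in $\Omega$ of the points of $B$, with diameters tending to zero. These are Cantor spaces, so any permutation of $B$ extends to a homeomorphism which permutes them and fixes all other points. This homeomorphism lies in $\widetilde 1$.

It follows that a homeomorphism $f$ normalising $\widetilde J$ takes each sequence in $\Omega$ converging to a point $p\in P$ to a sequence converging in $Z$. Interleaving two such sequences shows that the limit depends only on $p$. Hence $f$ extends continuously to $Z$. So does $f^{-1}$, and the extension is a homeomorphism preserving $P$. The result follows, since restriction to $P$ maps the group of all such homeomorphisms onto $\Homeo(P)$ and $\widetilde J$ is the preimage of $J$.
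\end{proof}

Put $G_0=\widetilde K$ and $G_{1+\beta}=\widetilde{MQ_\beta}$. By Lemmas~\ref{lem:P} and~\ref{lem:Z}, $(G_\beta)$ is the normaliser tower of $G_0$ in $\Homeo(\Omega)$. Let $X$ be obtained from $Z$ by collapsing each leaf in $P_{v_0}\times\{\infty\}$ to a point.

\begin{lemma}\label{lem:full}
The space $X$ is a Cantor space, and $G_0$ acts faithfully on it as a full group. Every orbit of $\langle g_1,g_2\rangle$ in $X$ is infinite.
\end{lemma}
\begin{proof}
The equivalence relation is closed, so $X$ is compact and metrisable. It has no isolated point because $\Omega$ is dense. Forgetting the first coordinate gives a continuous map from $X$ to the zero-dimensional space $C\times T\times(\Z\cup\{\infty\})$. Two distinct points with the same image lie outside $P_{v_0}$, so they are separated by a clopen subset of $Z$ missing $P_{v_0}$. Hence clopen sets separate the points of $X$, and $X$ is a Cantor space. The group $G_0$ permutes the collapsed leaves, so it acts on $X$, and it acts faithfully on $\Omega$.

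Let $f\in\Homeo(X)$ locally agree with $G_0$. There is a finite clopen partition of $X$ on each piece of which $f$ equals an element of $G_0$. Gluing these elements along the preimage of the partition gives a homeomorphism of $Z$ which lifts $f$. It preserves $P$, each cell, and each leaf outside $P_{v_0}$, since these sets are $G_0$-invariant. It permutes the leaves in $P_{v_0}$, since each of them lies in a single piece. So it belongs to $G_0$.

Finally, a collapsed leaf has infinite orbit under $g_2$, and every other point has infinite orbit under $g_1$.
\end{proof}

It remains to pass to a countable subgroup, which we do by a L\"owenheim--Skolem argument.

\begin{proof}[Proof of Theorem~\ref{thm:tall}]
Let $S\subseteq\widetilde 1$ consist of the shift $(p,n)\mapsto(p,n+1)$ together with a finite generating set of a copy of Thompson's group $V$, acting in the standard way on the Cantor space $P\times\{0,1\}$. The group $\langle S\rangle$ acts minimally on $\Omega$, and every group containing it satisfies the hypothesis of Theorem~\ref{thm:rubin}. In particular, $S$ has trivial centraliser in $\Homeo(\Omega)$.

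There is a countable subgroup $E$ of $\Homeo(\Omega)$ which contains $S$, $L$, $g_1$ and $g_2$, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $f\in\Homeo(\Omega)$ and $S^f\subseteq E$, then $f\in E$.
\item If $f\in E$ and $G_\beta^f\not\le G_\beta$, then $(E\cap G_\beta)^f\not\le G_\beta$.
\item Every element of $G_0$ which locally agrees with $E\cap G_0$ on $X$ lies in $E$.
\end{enumerate}
Indeed, each condition asks us to adjoin only countably many elements to a given countable group, so we may take the union of an increasing sequence of such groups. For (i), this is because $f$ is determined by the finite tuple $(s^f)_{s\in S}$. For (ii), it is because $L$ is countable, so that there are only countably many distinct groups $G_\beta$. For (iii), it is because $X$ has countably many clopen sets.

Put $G=E\cap G_0$. By (iii) and Lemma~\ref{lem:full}, $G$ is a countable full group on $X$ with no finite orbit. It is topologically transitive because it contains $S$. If $f$ normalises $E\cap G_\beta$, then $f\in E$ by (i), and $f$ normalises $G_\beta$ by (ii) applied to $f^{\pm1}$. So the normaliser of $E\cap G_\beta$ in $\Homeo(\Omega)$ is $E\cap G_{\beta+1}$. By Theorem~\ref{thm:rubin}, $(E\cap G_\beta)$ is the automorphism tower of $G$.

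Now $L\le E$, $L\cap G_0=1$ and $L\cap G_{1+\beta}=Q_\beta\neq1$. Hence, if $(Q_\beta)$ has height $\alpha$, the automorphism tower of $G$ has height $1+\alpha$. By Theorem~\ref{thm:thomas} this gives every non-zero countable ordinal. Moreover
\[
\Out(\Aut(G))=(E\cap G_2)/(E\cap G_1)\cong N_L(Q)/Q .
\]
Taking $L=\Lambda\times\Z$ and $Q=\Z$ gives any prescribed countable group $\Lambda$.
\end{proof}

\begin{Remark}
Tameness cannot be omitted from Theorem~\ref{thm:main}. We have $\Out(\Aut(G_0))\cong N_L(Q)/Q$, yet $G_0$ has no non-empty mirror. To see this, let $F$ be a non-empty singular set. It misses $\Omega$, whose points have dense orbits. If $k\in G_0^F$ had non-compact support in $X\setminus F$, it would move distinct points $w_n\in\Omega$ converging in $Z$ to a point over $F$. Passing to a subsequence, we may assume that no $w_n$ equals any $w_mk$. As in Lemma~\ref{lem:Z}, some $g\in\widetilde 1$ moves every $w_n$ and fixes every $w_nk$. Then $gk$ and $kg$ differ at every $w_n$, a contradiction. Hence any two elements of $G_0^F$ have a common fixed point in $X\setminus F$. Since $g_1$ and $g_2$ have none in $X$, the set $F$ is not a mirror.
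\end{Remark}

\end{document}
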